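# The asymptotic stability of the dark solitons of the nonlocal Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dark solitons of the one-dimensional nonlocal Gross–Pitaevskii equation are orbitally and asymptotically stable in the energy space when the range of the interaction is small compared with their width. For short range interactions this covers every subsonic speed, the black soliton included. Near the speed of sound it covers interactions that are far from a Dirac mass. No spectral assumption is made.

## 1. Introduction

A Bose gas on the line with pair interaction $W$ and unit density at infinity is described by
$$i\partial_t\Psi+\partial_x^2\Psi+\Psi\,W*(1-|\Psi|^2)=0. \tag{1.1}$$
The same equation models defocusing nonlocal optical media. Throughout, $W$ is an even real Borel measure with
$$\int dW=1,\qquad \int e^{a_0|x|}\,d|W|<\infty\quad\text{for some }a_0>0. \tag{1.2}$$
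Write $\eta_\psi=1-|\psi|^2$. The energy space is $\mathcal E=\{\psi\in H^1_{\rm loc}:\psi',\eta_\psi\in L^2\}$, with distance
$$d(\psi,\phi)=\|\psi-\phi\|_{L^2(-1,1)}+\|\psi'-\phi'\|_{L^2}+\|\eta_\psi-\eta_\phi\|_{L^2}.$$
The energy and, following [BGSS], the momentum are
$$E(\psi)=\int|\psi'|^2+\tfrac12\eta_\psi\,W*\eta_\psi,\qquad P(\psi)=\lim_{R\to\infty}\Big(\int_{-R}^R\operatorname{Im}(\bar\psi\psi')-\big[\arg\psi\big]_{-R}^R\Big)\in\mathbb R/2\pi\mathbb Z .$$

The Cauchy theory is standard (see [dL]), since the nonlinearity is locally Lipschitz from $\Psi_0+H^1$ to $H^1$. Each $\Psi_0\in\mathcal E$ gives a unique maximal solution in $\Psi_0+C([0,T^*),H^1)$. It continues as long as $\|\Psi_x\|_{L^2}+\|\eta_\Psi\|_{L^2}$ stays bounded, it is a limit of smooth solutions, and it conserves $E$ and $P$.

A dark soliton is a solution $U(x-ct)$ with $U\in\mathcal E$ nonconstant, so that
$$U''-icU'+U\,W*\eta_U=0. \tag{1.3}$$
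The speed of sound is $\sqrt2$. When $W$ is the Dirac mass, the solitons are
$$U=\frac{s+ic}{\sqrt2},\qquad s=\kappa\tanh\frac{\kappa x}2,\qquad \kappa=\sqrt{2-c^2}. \tag{1.4}$$
The one with $c=0$ vanishes at the origin and is called black.

For the Dirac mass, asymptotic stability in $\mathcal E$ is due to Béthuel, Gravejat and Smets [BGS] for $c\ne0$ and to Gravejat and Smets [GS] for $c=0$. Kowalczyk and Martel [KM] simplified the rigidity step by a factorization, and Holmer and Malik [HM] obtained direct space-time estimates for $c\neq0$. For localized data see [CJ, HZ]. Berthoumieu [Be] treated general local nonlinearities near the speed of sound.

Much less is known for other kernels. De Laire and Mennuni [dLM] proved that the *set* of energy minimizers at fixed momentum is orbitally stable, under a hypothesis that excludes the Gaussian. De Laire and López-Martínez constructed solitons for general kernels [dLL1] and studied their limit as $W$ tends to the Dirac mass [dLL2]. In [dLL1] they leave open even the orbital stability of their solitons, for which there is numerical evidence [dLDL]. We know of no asymptotic stability result for (1.1) with a nonlocal kernel.

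Let $W_\ell$ be the rescaled kernel, $\widehat{W_\ell}(\xi)=\widehat W(\ell\xi)$, so that $W_0$ is the Dirac mass. We use the condition
$$\big(\xi\widehat W(\xi)\big)'\ge1-\tfrac32m\xi^2\quad\text{on }\mathbb R,\quad\text{for some }m\in[0,1). \tag{H}$$
It implies $\widehat W\ge1-m\xi^2/2$, and it passes to $W_\ell$ for $\ell\le1$.

**Theorem 1.1.** *Assume (1.2) and (H). There is $h_0>0$ with the following property. Let $0\le\ell\le1$, $|c_0|<\sqrt2$ and $\ell\sqrt{2-c_0^2}\le h_0$. Then (1.1) with kernel $W_\ell$ has a $C^1$ family of dark solitons $U_c$ for $c$ near $c_0$, and there are $\delta_0,C>0$ such that the following holds.*

*If $\delta=d(\Psi_0,U_{c_0})\le\delta_0$, the solution exists for all $t\ge0$. There are $C^1$ functions $c,y,\theta$ such that $\psi(t,x)=e^{-i\theta(t)}\Psi(t,x+y(t))$ satisfies*
$$d(\psi(t),U_{c(t)})+|c(t)-c_0|\le C\delta\qquad(t\ge0), \tag{1.5}$$
$$\int_0^\infty\!\!\int_{-A}^A|\psi_x-U'_{c(t)}|^2+\big(|\psi|^2-|U_{c(t)}|^2\big)^2\,dx\,dt\le CA\delta^2\qquad(A\ge1). \tag{1.6}$$
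*Moreover there is $c_+$ such that, as $t\to\infty$,*
$$c(t)\to c_+,\qquad\dot y(t)\to c_+,\qquad\dot\theta(t)\to0,\qquad\psi(t)\to U_{c_+}\ \text{locally uniformly}, \tag{1.7}$$
*while $\psi_x\rightharpoonup U_{c_+}'$ and $\eta_\psi\rightharpoonup\eta_{U_{c_+}}$ in $L^2$.*

Condition (H) holds with $m=\int x^2d|W|$ whenever this number is less than $1$. So any kernel satisfying (1.2) satisfies (H) after rescaling, and we obtain the following.

**Corollary 1.2.** *Assume (1.2).*

*(a) For all sufficiently small $\ell$, the conclusions of Theorem 1.1 hold for $W_\ell$ at every speed $c_0\in(-\sqrt2,\sqrt2)$.*

*(b) Under (H), they hold for $W$ itself whenever $\sqrt2-|c_0|$ is small and positive.*

**Remark 1.3.** For $W\ge0$, (H) is equivalent to $\int x^2dW<1$, which is the condition that the limiting KdV dispersion has the same sign as for the Dirac mass. For the Gaussian and soft core kernels this is the range of the existence theorem for those kernels in [dLL1]. Condition (H) also holds, with $m=0$, whenever $\widehat W$ is nondecreasing on $\mathbb R_+$.

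**Remark 1.4.** The theorem concerns the branch constructed in Lemma 3.1. We do not prove that (1.3) has no other solutions, and we do not treat slow solitons for long range kernels. Sections 3–6 do apply to any branch satisfying (H), Lemma 3.1(b) and the conditions (S1), (S2) below.

The proof has two main estimates. The first is a virial inequality at large scale, in the style of Kowalczyk, Martel and Muñoz [KMM], which leaves a localized error. The second is a smoothing estimate in the sense of Kato [K], which absorbs that error. This division is used by Bae, Cuccagna, Del Santo and Maeda [BCDM] and in the earlier works cited there, where smoothing is derived from Jost functions.

The convolution leaves us without an ordinary differential equation for the resolvent. We therefore prove a weaker smoothing estimate, with a small multiple of the virial norm on its right side. It follows from a compactness argument of the kind used for the limiting absorption principle, and it is stable under changes of the kernel. Our virial functional uses the phase only far from the core, so black and gray solitons are treated together.

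## 2. Notation

1. We set $\langle z,w\rangle=\operatorname{Re}(z\bar w)$ and $(f,g)=\int\langle f,g\rangle dx$. The $L^2$ norm is $\|\cdot\|$.
2. We write $p=(\ell,c)$, $\kappa=\sqrt{2-c^2}$, $S_c=E-cP$ and $z_A=\operatorname{sech}(x/A)$. Small differences of momenta are represented in $(-\pi,\pi)$.
3. For a soliton $U$ we put $V=W_\ell*\eta_U$. For a perturbation $\varepsilon$ we put $n=\eta_{U+\varepsilon}-\eta_U=-2\langle U,\varepsilon\rangle-|\varepsilon|^2$ and, with $\nu$ as in Lemma 3.1,
$$\|\varepsilon\|_{\rm loc}=\|e^{-\nu|x|}\varepsilon\|,\qquad\|\varepsilon\|_A^2=\|z_A\varepsilon'\|^2+\|z_An\|^2+\|\varepsilon\|_{\rm loc}^2 .$$
4. Our operators are real linear. To speak of eigenvalues we identify $\mathbb C$ with $\mathbb R^2$ and complexify. The complexification of a space $Z$ is $Z^{\mathbb C}$.

## 3. Solitons, linearization and modulation

**Lemma 3.1.** *There are $h_1\in(0,1)$, $\nu_0>0$ and solutions $U=U_p$ of (1.3) with kernel $W_\ell$, defined on $\mathcal R=\{0\le\ell\le1,\ |c|<\sqrt2,\ \ell\kappa<h_1\}$, with the following properties.*

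*(a) $\eta_U(x)=\kappa^2N_{\ell,\ell\kappa}(\kappa x)$. Here $N_{\ell,h}$ is even, and each of its derivatives is continuous in $(\ell,h)\in[0,1]\times[0,h_1]$ with values in $e^{-\nu_0|X|}L^2$. Also*
$$N_{\ell,0}(X)=\tfrac12\operatorname{sech}^2\frac X{2\sqrt\beta},\qquad\beta=1-\ell^2\!\int x^2dW>0 .$$

*(b) $U$ is $C^1$ in $c$, and $U,\partial_cU$ are continuous in $p$ with values in $L^\infty$. Near each point of $\mathcal R$ there is $\nu\in(0,a_0/4)$ such that $U'$, $\eta_U$, $\partial_cU'$, $\partial_c\eta_U$ and all their $x$-derivatives are continuous in $p$ with values in $e^{-4\nu|x|}L^\infty$.*

*(c) $\operatorname{Im}(\bar UU')=-c\eta_U/2$, and $U_{0,c}$ is (1.4) times a constant phase.*

The proof is in Appendix A. The linearization of (1.1) at $U$ in the moving frame is $\mathcal L=-i\mathbf L$, where
$$\mathbf L\zeta=-\zeta''+ic\zeta'-V\zeta+2U\,W_\ell*\langle U,\zeta\rangle .$$
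Differentiating (1.3) gives
$$\mathbf LU'=\mathbf L(iU)=0,\qquad\mathbf L\partial_cU=-iU'. \tag{3.1}$$
Let $Z$ be the space of $\zeta\in H^1_{\rm loc}$ for which
$$\|\zeta\|_Z=\|\zeta\|_{L^2(-1,1)}+\|\zeta'\|+\|\langle U,\zeta\rangle\|<\infty .$$
Choose a smooth unimodular function $\mathbf u$, continuous in $p$ and equal to $U/|U|$ for large $|x|$. If $\zeta=\mathbf u(a+ib)$, an equivalent norm is $\|a\|_{H^1}+\|b'\|+|b(0)|$. In particular $C_c^\infty$ is dense in $Z$. The form $\mathbf q(\zeta)=(\mathbf L\zeta,\zeta)$ extends continuously from $C_c^\infty$ to $Z$, and
$$\mathbf q(\zeta)=\|a'\|^2+2(W_\ell*a,a)-c^2\|a\|^2+\|b'-ca\|^2+\mathbf k(\zeta). \tag{3.2}$$
The form $\mathbf k$ is compact, since its terms have exponentially decaying coefficients and at most one derivative. By (H),
$$\xi^2+2\widehat{W_\ell}-c^2\ge\kappa^2+(1-m)\xi^2,$$
so $\mathbf q$ is a compact perturbation of a coercive form. We consider two conditions.

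**(S1)** $\mathbf q(\zeta)>0$ for all $\zeta\in Z\setminus\operatorname{span}\{U',iU\}$ with $(\zeta,iU')=0$.

**(S2)** $\mathcal L$ has no nonzero imaginary eigenvalue with eigenfunction in $Z^{\mathbb C}$.

**Proposition 3.2.** *There is $\kappa_0\in(0,h_1)$ such that (S1) and (S2) hold whenever $\ell=0$ or $\kappa\le\kappa_0$.*

This is proved in §7. From now until the end of §6 we fix $p_*=(\ell_*,c_*)\in\mathcal R$ satisfying (S1) and (S2). All parameters lie in a small neighborhood of $p_*$, and constants are uniform there. Set
$$\Gamma_1=e^{-x^2}U',\qquad\Gamma_2=e^{-x^2}iU,\qquad\Gamma_3=iU'.$$
The pairings of $U',iU$ with $\Gamma_1,\Gamma_2$ form an invertible Gram matrix. Their pairings with $\Gamma_3$ vanish.

**Lemma 3.3.** *We have $(\partial_cU,\Gamma_3)\ne0$ and $\|\zeta\|_Z^2\le C\big(\mathbf q(\zeta)+C\sum_k(\zeta,\Gamma_k)^2\big)$.*

*Proof.* By continuity in $p$, in the variables $(a,b)$, it suffices to take $p=p_*$. If $(\partial_cU,iU')=0$, then $\mathbf q(\partial_cU)=0$ by (3.1). So (S1) puts $\partial_cU$ in $\operatorname{span}\{U',iU\}$, which contradicts (3.1).

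If the inequality fails, there are unit vectors $\zeta_j$ with $\limsup\mathbf q(\zeta_j)\le0$ and $(\zeta_j,\Gamma_k)\to0$. A weak limit is orthogonal to each $\Gamma_k$ and has $\mathbf q\le0$, so it vanishes by (S1). Then (3.2) forces $\zeta_j\to0$ in $Z$, a contradiction. ∎

If $d=d(U+\varepsilon,U)\le1$, then $U+\varepsilon$ is bounded and
$$|\varepsilon(x)|\le Cd(1+|x|)^{1/2},\quad|n|\le C|\varepsilon|,\quad|n'|\le C|\varepsilon'|+Ce^{-4\nu|x|}|\varepsilon|,\quad\|n\|_{H^1}\le Cd. \tag{3.3}$$
The next lemma is proved in Appendix B.

**Lemma 3.4.** *Let $\psi=U+\varepsilon$ with $d=d(\psi,U)$ small. Then $|P(\psi)-P(U)|\le Cd$ and $|S_c(\psi)-S_c(U)|\le Cd^2$. If also $(\varepsilon,\Gamma_k)=0$ for $k=1,2,3$, then*
$$|P(\psi)-P(U)|\le Cd^2,\qquad S_c(\psi)-S_c(U)\ge d^2/C .$$

**Proposition 3.5 (Orbital stability).** *For small $\delta$ the solution is global, and there are $C^1$ functions $c,y,\theta$ such that (1.5) holds and $\varepsilon=\psi-U_{c(t)}$ satisfies $(\varepsilon,\Gamma_k)=0$ for $k=1,2,3$.*

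*Proof.* We argue as in [GSS]. The Jacobian of the three conditions in $(y,\theta,c)$ is block triangular and invertible, by Lemma 3.3. The implicit function theorem therefore gives the parameters as long as $\Psi$ stays near the orbit of $U_{c_0}$. They are $C^1$ because $\Psi-\Psi_0\in C^1(H^{-1})$.

Let $d(t)=d(\psi,U_{c(t)})$, so that $d(0)\le C\delta$, and let $\Pi(c)=P(U_c)-P(U_{c_0})$. Then $\Pi'=-2(\partial_cU,\Gamma_3)\ne0$ and $\frac d{dc}E(U_c)=c\Pi'$. Conservation of $P$ and Lemma 3.4 give $|c-c_0|\le C(\delta+d^2)$. Conservation of $E$ and $P$ gives
$$d^2/C\le S_c(\psi)-S_c(U_c)=S_{c_0}(\Psi_0)-S_{c_0}(U_{c_0})+O\big(\delta|c-c_0|+|c-c_0|^2\big).$$
Thus $d^2\le C(\delta^2+d^4)$, and a continuity argument concludes. ∎

With $\mu=(\mu_1,\mu_2)=(\dot y-c,-\dot\theta)$, the remainder solves
$$\varepsilon_t=\mathcal L\varepsilon+\mathcal N+\mu_1(U'+\varepsilon')+\mu_2\,i(U+\varepsilon)-\dot c\,\partial_cU, \tag{3.4}$$
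where $\mathcal N=i\varepsilon\,W_\ell*n-iU\,W_\ell*|\varepsilon|^2$. If $G$ and its first two derivatives are $O(e^{-3\nu|x|})$, then (1.2) and (3.3) give
$$|(G,\mathcal L\varepsilon)|+|(G,\varepsilon')|\le C\|\varepsilon\|_{\rm loc},\qquad|(G,\mathcal N)|\le C\|\varepsilon\|_{\rm loc}^2. \tag{3.5}$$
Differentiate the three orthogonality conditions. Since $(\mathcal L\varepsilon,\Gamma_3)=-(\varepsilon,\mathbf LU')=0$, the third gives $|\dot c|\le C(\|\varepsilon\|_{\rm loc}+|\mu|)\|\varepsilon\|_{\rm loc}$. The first two give $|\mu|\le C(\|\varepsilon\|_{\rm loc}+|\dot c|)$. Hence
$$|\mu|\le C\|\varepsilon\|_{\rm loc},\qquad|\dot c|\le C\|\varepsilon\|_{\rm loc}^2. \tag{3.6}$$

## 4. Main estimates

For $T\ge2$ put $X_A^2=\int_0^T\|\varepsilon\|_A^2dt$ and $Y^2=\int_0^T\|\varepsilon\|_{\rm loc}^2dt$. Both are finite by (1.5). The constants below do not depend on $T$.

**Lemma 4.1 (Virial inequality).** *There are $A_0,C_0$ such that, for small $\delta$ and all $A\ge A_0$,*
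$$X_A^2\le C_0(A\delta^2+Y^2).$$

**Lemma 4.2 (Smoothing inequality).** *For every $\gamma>0$ there are $A\ge A_0$ and $C_\gamma$ such that, if $(\ell,c_0)$ is close enough to $p_*$ and $\delta$ is small enough,*
$$Y\le\gamma X_A+C_\gamma\delta .$$

*Proof of Theorem 1.1, assuming these lemmas.* Choose $\gamma$ with $4\gamma^2C_0\le1$. The two lemmas give $Y^2\le Y^2/2+C\delta^2$, and so
$$\int_0^\infty\|\varepsilon\|_{\rm loc}^2dt\le C\delta^2 .$$
Lemma 4.1, now applied with arbitrary $A$, gives (1.6). By (3.6), $\dot c$ is integrable, so $c(t)$ has a limit $c_+$.

By (3.3) and (3.4), the integrable function $t\mapsto\|\operatorname{sech}(\nu x)\varepsilon\|^2$ has bounded derivative. It therefore tends to $0$, and $\mu\to0$ by (3.6). The bounds (1.5) upgrade this to locally uniform convergence and to the stated weak convergence.

We have proved the conclusions for all parameters near any $p_*$ satisfying (S1) and (S2). By Proposition 3.2 they hold when $\kappa\le\kappa_0$. They also hold near the compact segment $\{\ell=0,\ \kappa\ge\kappa_0\}$, hence for $\kappa\ge\kappa_0$ and $\ell\le\ell_0$, with some $\ell_0\in(0,1]$. Take $h_0=\ell_0\kappa_0$. ∎

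## 5. The virial inequality: proof of Lemma 4.1

Fix a small $\gamma_1>0$, to be chosen below. Take $R$ so large and $\delta$ so small that $|\eta_U|+|n|\le\gamma_1$ for $|x|\ge R$. Let $\chi$ be smooth, even and nondecreasing in $|x|$, with
$$\chi=0\ \text{ on }|x|\le R,\qquad\chi=1\ \text{ on }|x|\ge R',\qquad x(\chi^2)'\le\gamma_1 .$$
This is possible for large $R'$. For $A\ge\max(R',1/\nu)$ set
$$\varphi=A\tanh(x/A),\qquad\varphi_2=\chi^2\varphi,\qquad\varphi_1=\varphi-\varphi_2 .$$
Then $\varphi'=z_A^2$, $|\varphi|\le|x|$, and $0\le\varphi_2'-\chi^2z_A^2\le2\gamma_1z_A^2$.

Call a term *local* if it is bounded by $C\|\varepsilon\|_{\rm loc}\|\varepsilon\|_A$, where $C$ may depend on $\chi$ but not on $A$. Call it *small* if it is bounded by $C(\gamma_1+A^{-1})\|\varepsilon\|_A^2$, where $C$ is independent of $\gamma_1,\chi,A$. We write $\simeq$ for equality up to such terms.

**Step 1. The localized momentum.** Write $\eta=\eta_\psi$, and $\omega=\psi'/\psi$ on $|x|\ge R$. Define
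$$\mathcal F(\psi)=\int\varphi_1\operatorname{Im}(\bar\psi\psi')-\varphi_2\,\eta\operatorname{Im}\omega ,$$
and let $\mathcal G$ be the same expression with $\varphi_1',\varphi_2'$ in place of $\varphi_1,\varphi_2$. The integrand of $\mathcal F$ equals $\varphi\operatorname{Im}(\bar\psi\psi')-\varphi_2\operatorname{Im}\omega$. Smooth solutions of (1.1) satisfy
$$\partial_t\operatorname{Im}(\bar\psi\psi')=-\tfrac12\eta'''-2(|\psi'|^2)'+(1-\eta)W_\ell*\eta',$$
$$\partial_t\operatorname{Im}\omega=\big(\operatorname{Re}(\omega'+\omega^2)+W_\ell*\eta\big)'.$$
Integrating by parts, we find for the modulated solution
$$\frac d{dt}\mathcal F(\psi)=\mathcal T(\psi)-\dot y\,\mathcal G(\psi), \tag{5.1}$$
where
$$\mathcal T(\psi)=\int\Big(2\varphi'|\psi'|^2+\varphi_2'\operatorname{Re}\omega^2+\tfrac12\varphi_2'''\big(\eta+\log(1-\eta)\big)+k\eta\Big)+\mathcal K(\eta),$$
$$\mathcal K(\eta)=-\int\varphi\,\eta\,W_\ell*\eta',\qquad k=\tfrac12\varphi_1'''-W_\ell*\varphi_1'.$$
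These functionals are continuous under $H^1$ perturbations of $\psi$. So (5.1), integrated in time, holds for all our solutions by approximation.

**Step 2. Removal of the linear part.** The differential of $\mathcal F$ at $U$ is $\varepsilon\mapsto(G,\varepsilon)$. The functions $G$, $\partial_cG$ and their derivatives are $O(e^{-3\nu|x|})$, uniformly in $A$. Invariance under phase rotation and a translation of the weights give
$$(G,iU)=0,\qquad(G,U')=-\mathcal G(U).$$

Put $\mathcal T_c=\mathcal T-c\,\mathcal G$. The computation of Step 1 says that
$$\mathcal F'(\psi)\big[i(\psi''+\psi W_\ell*\eta)+c\psi'\big]=\mathcal T_c(\psi),$$
and the bracket vanishes at $\psi=U$. Hence $\mathcal T_c(U)=0$. Differentiating at $U$ gives $\mathcal T_c'(U)\varepsilon=(G,\mathcal L\varepsilon)$ for $\varepsilon\in C_c^\infty$. Both sides are pairings of $\varepsilon$ with exponentially decaying functions, so the identity holds for our $\varepsilon$ as well.

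Define $I=\mathcal F(\psi)-\mathcal F(U)-(G,\varepsilon)$. The terms $\dot c\,(G,\partial_cU)$ cancel in $\dot I$, and (3.4)–(3.6) give
$$\dot I=\mathcal T_c(U+\varepsilon)-\mathcal T_c'(U)\varepsilon-\mu_1\big(\mathcal G(\psi)-\mathcal G(U)\big)+O(\|\varepsilon\|_{\rm loc}^2). \tag{5.2}$$

**Step 3. Expansion.** On $|x|\ge R$ let $\omega_U=U'/U$ and $\sigma=\omega-\omega_U=\sigma_R+i\sigma_I$. Then
$$\varepsilon'=\psi\sigma+\omega_U\varepsilon,\qquad n'=-2|\psi|^2\sigma_R+2n\operatorname{Re}\omega_U,\qquad|\omega_U|\le Ce^{-4\nu|x|}. \tag{5.3}$$
The parts of $n$ and $\sigma$ that are linear in $\varepsilon$ are $-2\langle U,\varepsilon\rangle$ and $(\varepsilon/U)'$. They differ from $n$ and $\sigma$ by $O(|\varepsilon|^2+|\varepsilon||\varepsilon'|)$. In the expansions of $\mathcal F,\mathcal G,\mathcal T$ these differences always carry a coefficient $O(e^{-3\nu|x|})$, so they produce local terms. It follows that
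$$I=-\int\varphi_2\,n\sigma_I+\text{local terms},\qquad|I|\le CA\delta^2. \tag{5.4}$$
In the same way $|\mathcal G(\psi)-\mathcal G(U)|\le C(\|\varepsilon\|_{\rm loc}+\|\varepsilon\|_A^2)$, so the $\mu_1$ term in (5.2) is local.

The term of $\mathcal T$ with $\varphi_2'''$ contributes a local term and $O(\int|\varphi_2'''|n^2)$. The latter is local on $|x|\le R'$ and small elsewhere. Therefore
$$\dot I\simeq\int\Big(2z_A^2|\varepsilon'|^2+\varphi_2'\operatorname{Re}\sigma^2+c\,\varphi_2'\,n\sigma_I\Big)+\mathcal K(n).$$
Set $g=\chi z_An$ and $f=\chi z_A\sigma_I$. By (5.3),
$$\|\chi z_A\varepsilon'\|^2\simeq\|\chi z_A\sigma_R\|^2+\|f\|^2,\qquad\|\chi z_A\sigma_R\|^2\simeq\tfrac14\|g'\|^2. \tag{5.5}$$
Since $2|\sigma|^2+\operatorname{Re}\sigma^2=3\sigma_R^2+\sigma_I^2$, we obtain
$$\dot I\simeq2\int(1-\chi^2)z_A^2|\varepsilon'|^2+\tfrac34\|g'\|^2+\|f\|^2+c\,(g,f)+\mathcal K(n). \tag{5.6}$$

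**Step 4. The nonlocal term.** We also have $\mathcal K(n)=\int(\varphi n)'\,W_\ell*n$. Averaging the two expressions, and using that $W$ is even,
$$\mathcal K(n)=\frac12\int dW_\ell(h)\int n(x)\Big[\varphi'(x-h)n(x-h)-\big(\varphi(x)-\varphi(x-h)\big)n'(x-h)\Big]dx. \tag{5.7}$$
Now $\varphi(x)-\varphi(x-h)=A\sinh(h/A)z_A(x)z_A(x-h)$. With $g_0=z_An$, the exponential moment of $W$ gives
$$\mathcal K(n)=\frac12\int dW_\ell(h)\int g_0(x)\big[g_0(x-h)-hg_0'(x-h)\big]dx+O(A^{-1})\|g_0\|_{H^1}^2 .$$
The main term is $\frac12(Tg_0,g_0)$, where $T$ is the Fourier multiplier with symbol $(\xi\widehat{W_\ell})'$. This operator is symmetric and maps $H^1$ to $L^2$. Since $\|g_0-g\|\le C\|\varepsilon\|_{\rm loc}$, replacing $g_0$ by $g$ costs a local term. By (H),
$$\mathcal K(n)\simeq\tfrac12(Tg,g)\ge\tfrac12\|g\|^2-\tfrac34m\|g'\|^2. \tag{5.8}$$

**Step 5. Conclusion.** As $c^2<2$, the form $\frac12g^2+cgf+f^2$ is positive definite. As $m<1$, (5.6) and (5.8) bound $\dot I$ from below, up to local and small terms, by a fixed positive multiple of
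$$\int(1-\chi^2)z_A^2|\varepsilon'|^2+\|g\|_{H^1}^2+\|f\|^2 .$$
By (5.5) this quantity is at least $\frac12\|\varepsilon\|_A^2$, up to terms of the same two kinds. Choose $\gamma_1$ small and then $A_0$ large, so that the small terms are absorbed. Young's inequality on the local terms gives
$$\|\varepsilon\|_A^2\le C\dot I+C\|\varepsilon\|_{\rm loc}^2,$$
with $C$ independent of $A\ge A_0$. Integrate in time and use (5.4). ∎

## 6. Kato smoothing: proof of Lemma 4.2

Write $U_*,\mathcal L_*,\Gamma_k^*$ for the objects at $p_*$, and let $|\zeta|_B=\|z_B\zeta'\|+\|z_B\langle U_*,\zeta\rangle\|+\|\zeta\|_{\rm loc}$. For $B\ge1$, with $C$ independent of $B$,
$$|\zeta(x)|\le C(1+|x|)^{1/2}e^{|x|/B}\big(\|z_B\zeta'\|+\|\zeta\|_{\rm loc}\big). \tag{6.1}$$

**Lemma 6.1.** *For every $\gamma>0$ and all sufficiently large $B$ the following holds. Let $\lambda$ be imaginary, $\mu\in\mathbb C^2$, $|\zeta|_B<\infty$, and*
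$$F=\lambda\zeta-\mathcal L_*\zeta-\mu_1U_*'-\mu_2\,iU_* .$$
*Then*
$$\|\zeta\|_{\rm loc}\le\gamma\big(|\zeta|_B+|\mu|\big)+B\Big(\|z_BF\|+\sum_k|(\zeta,\Gamma_k^*)|\Big).$$

*Proof.* Otherwise there are $B_j\to\infty$ and $\lambda_j,\mu_j,\zeta_j$ with
$$\|\zeta_j\|_{\rm loc}=1,\qquad|\zeta_j|_{B_j}+|\mu_j|\le1/\gamma,\qquad\|z_{B_j}F_j\|\to0,\qquad(\zeta_j,\Gamma_k^*)\to0 .$$
Along a subsequence, $\mu_j\to\mu$ and $\zeta_j\to\zeta$ locally uniformly, with $\zeta\in Z^{\mathbb C}$ by lower semicontinuity. By (6.1), (1.2) and dominated convergence, $\|\zeta\|_{\rm loc}=1$, $(\zeta,\Gamma_k^*)=0$, and $\mathcal L_*\zeta_j\to\mathcal L_*\zeta$ as distributions.

Thus $\lambda_j\zeta_j$ converges as a distribution. Since $\zeta\ne0$, the $\lambda_j$ converge to an imaginary $\lambda$, and
$$\lambda\zeta-\mathcal L_*\zeta=\mu_1U_*'+\mu_2\,iU_* .$$

If $\lambda\ne0$, then (3.1) and (S2) give $\lambda\zeta=\mu_1U_*'+\mu_2iU_*$. Orthogonality to $\Gamma_1^*,\Gamma_2^*$ forces $\zeta=0$.

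If $\lambda=0$, then $\mu_2=0$, because $\mathcal L_*\zeta\in H^{-1}$ while $iU_*\notin H^{-1}$. So $\mathbf L_*\zeta$ is a multiple of $\Gamma_3^*$, and $\mathbf q$ vanishes on the real and imaginary parts of $\zeta$. Lemma 3.3 gives $\zeta=0$.

Both cases contradict $\|\zeta\|_{\rm loc}=1$. ∎

*Proof of Lemma 4.2.* Given $\gamma$, take $B\ge A_0$ as in Lemma 6.1 and set $A=4B$. Let $o(1)$ denote quantities that tend to $0$ with $|(\ell,c_0)-p_*|+\delta$, for fixed $B$. By (6.1) with $A$ in place of $B$, and by (3.3),
$$\|z_B\varepsilon\|\le C_B\|\varepsilon\|_A,\qquad\big\|z_B|\varepsilon|^2\big\|\le C_B\delta\|\varepsilon\|_A. \tag{6.2}$$
Since $2\langle U_*,\varepsilon\rangle=-n-|\varepsilon|^2+2\langle U_*-U,\varepsilon\rangle$, it follows that $|\varepsilon|_B\le(C+o(1))\|\varepsilon\|_A$, with $C$ independent of $B$.

Rewrite (3.4) as $\varepsilon_t-\mathcal L_*\varepsilon-\mu_1U_*'-\mu_2iU_*=F_0$, where
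$$F_0=(\mathcal L-\mathcal L_*)\varepsilon+\mathcal N+\mu_1(U'-U_*'+\varepsilon')+\mu_2\,i(U-U_*+\varepsilon)-\dot c\,\partial_cU .$$
We use (3.6), (6.2), Lemma 3.1(b) and the bound
$$\|z_B(W_\ell-W_{\ell_*})*f\|\le C|\ell-\ell_*|\,\|z_Bf'\| .$$
They give $\|z_BF_0\|=o(1)\|\varepsilon\|_A$. Also $(\varepsilon,\Gamma_k^*)=(\varepsilon,\Gamma_k^*-\Gamma_k)=o(1)\|\varepsilon\|_A$.

Let $\chi_T(t)$ be piecewise linear, supported in $[0,T]$ and equal to $1$ on $[1,T-1]$. Then $\chi_T\varepsilon$ solves the same equation, with parameters $\chi_T\mu$ and source $\chi_TF_0+\chi_T'\varepsilon$. By (3.3), $z_B\chi_T'\varepsilon$ has norm at most $C_B\delta$ in $L^2_{t,x}$.

Take the Fourier transform in $t$, apply Lemma 6.1 at almost every frequency, and use Plancherel's theorem and (3.6). The two end intervals contribute $O(\delta)$ to $Y$, and we get
$$Y\le\big(C\gamma+o(1)\big)X_A+C_B\delta .$$
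Here $C$ is independent of $\gamma$ and $B$, so the lemma follows on renaming $\gamma$. ∎

## 7. Spectral theory: proof of Proposition 3.2

### 7.1 The contact interaction

We use a factorization of the linearized operator; one is also used in [KM]. Take $U$ as in (1.4) and write $\eta=\eta_U$. Then
$$s'=\eta,\qquad\eta'=-s\eta,\qquad s^2+2\eta=\kappa^2 .$$
For $\zeta=a+ib\in Z$ put
$$g=a'+sa+cb=a'+\sqrt2\langle U,\zeta\rangle\in L^2,\qquad H=-\partial_x^2-\eta .$$
Direct computation gives $\mathbf L\zeta=(-\partial_x+s)g+i(cg+Hb)$. Hence
$$\mathbf q(\zeta)=\|g\|^2+\int(b'^2-\eta b^2)\,dx=\|g\|^2+\frac\kappa2\int_{-1}^1\big((1-\tau^2)b_\tau^2-2b^2\big)d\tau ,$$
where $\tau=s/\kappa$.

The constraint $(\zeta,iU')=0$ reads $\int_{-1}^1b\,d\tau=0$. Expansion in Legendre polynomials shows that the last integral is then nonnegative, and vanishes only if $b$ is a multiple of $s$. If $\mathbf q(\zeta)=0$, subtract a multiple of $iU$ to get $b=0$. Then $a'+sa=0$, so $\zeta$ is a multiple of $U'$. This is (S1).

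The equation $\mathcal L\zeta=\lambda\zeta$ reads
$$\lambda a=cg+Hb,\qquad\lambda b=(\partial_x-s)g ,$$
and so $\lambda g=2cg'+(\partial_x+s)Hb$. One checks that $H(g'-sg)=-g'''+sg''+\eta g'$, and then that
$$(\partial_x+s)H(\partial_x-s)=-\partial_x^4+\kappa^2\partial_x^2 .$$
Thus $g\in L^2$ solves the constant coefficient equation $g''''-\kappa^2g''-2c\lambda g'+\lambda^2g=0$, and $g=0$. If $\lambda\ne0$, then $b=0$ and $a=0$. This is (S2).

### 7.2 Speeds close to the speed of sound

For small $\kappa$ the soliton does not vanish. In the variables $\eta=\eta_\psi$ and $v=-\operatorname{Im}(\psi'/\psi)$,
$$S_c=\int\frac{\eta'^2}{4(1-\eta)}+(1-\eta)v^2+\tfrac12\eta\,W_\ell*\eta-c\eta v .$$
In the moving frame, (1.1) becomes $\eta_t=-\partial_x(\delta S_c/\delta v)$ and $v_t=-\partial_x(\delta S_c/\delta\eta)$. From now on $\eta$, $\rho=1-\eta$ and $v=c\eta/2\rho$ refer to $U$.

A variation $\zeta\in Z$ corresponds to $n=-2\langle U,\zeta\rangle\in H^1$ and $u=-\operatorname{Im}(\zeta/U)'\in L^2$; in this subsection $n$ denotes this linear variation. The kernel of $\zeta\mapsto(n,u)$ is spanned by $iU$. Put $r=u-cn/2\rho^2$, which vanishes for $\zeta=U'$. Since $U$ is a critical point of $S_c$, expanding to second order gives
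$$\mathbf q(\zeta)=\int\rho r^2+\tfrac14(Mn,n),$$
$$M=-\partial_x\rho^{-1}\partial_x+2W_\ell*{}-c^2\rho^{-3}+\eta'^2\rho^{-3}-(\eta'\rho^{-2})'.$$

Rescale by $X=\kappa x$, $n=\mathsf n(X)$ and $r=\kappa\,\mathsf r(X)$, and write $N=N_{\ell,\ell\kappa}$. Then $M=\kappa^2\mathsf M$, where
$$\mathsf M=\mathsf p_{\ell,\ell\kappa}(D)-6N-\kappa^2\partial_X\mathsf a\,\partial_X+\kappa^2\mathsf b. \tag{7.1}$$
The symbol $\mathsf p\ge1+(1-m)k^2$ is defined in (A.2). The functions $\mathsf a,\mathsf b$ and their derivatives are $O(e^{-\nu_0|X|})$, uniformly in $\ell$ and $\kappa$. The constraint $(\zeta,iU')=0$ reads $\int(\eta u+vn)=0$, that is,
$$\int N\Big(\kappa\,\mathsf r+\frac c2(\rho^{-2}+\rho^{-1})\mathsf n\Big)dX=0. \tag{7.2}$$
Put $[\mathsf n]=\|e^{-\nu_0|X|/4}\mathsf n\|$.

Suppose that (S1) or (S2) fails along a sequence with $\kappa\to0$, $\ell\to\ell_\infty$ and $c\to c_\infty=\pm\sqrt2$. Then $N\to N_\infty=N_{\ell_\infty,0}$, and the limit of $\mathsf M$ is
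$$L=-\beta\partial_X^2+1-6N_\infty .$$
We need two classical facts about the KdV soliton.

**(K1)** $(Lf,f)>0$ for nonzero $f\in H^1$ orthogonal to $N_\infty$ and $N_\infty'$; see [W].

**(K2)** $\partial_XL$ has no nonzero imaginary eigenvalue in $L^2$.

For (K2), if $(Lf)'=\Lambda f$, then $g=Lf$ solves $Lg'=\Lambda g$. With $w=-N_\infty'/N_\infty$, which is bounded and has $w'>0$, Martel's identity [M] is
$$-\operatorname{Re}\int w\,\bar g\,Lg'=\frac{3\beta}2\int w'N_\infty^2\big|(g/N_\infty)'\big|^2 .$$
For imaginary $\Lambda$ the left side vanishes. So $g$ is a multiple of $N_\infty$, and $\Lambda g=Lg'=0$. If $\Lambda\neq0$, then $g=0$ and $f=0$.

*Proof of (S1).* Let $\zeta$ violate (S1). Subtracting a multiple of $U'$, we may assume $(\mathsf n,N')=0$, and still $(\mathsf n,\mathsf r)\ne0$. From $\mathbf q(\zeta)\le0$ and (7.1),
$$\|\mathsf r\|+\|\mathsf n\|_{H^1}\le C[\mathsf n].$$
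Normalize $[\mathsf n]=1$ and let $\mathsf n_\infty$ be a weak limit in $H^1$. It satisfies $[\mathsf n_\infty]=1$ and is orthogonal to $N_\infty'$. By (7.2) it is orthogonal to $N_\infty$. Lower semicontinuity gives $(L\mathsf n_\infty,\mathsf n_\infty)\le0$, contrary to (K1).

*Proof of (S2).* Let $\zeta$ be an eigenfunction with imaginary eigenvalue $\lambda\ne0$. Since $\lambda\zeta=\mathcal L\zeta\in H^{-1}$ and $\zeta'\in L^2$, we have $\zeta\in H^1$, and then $\zeta\in H^k$ for all $k$. Pairing the equation with $iU'$ gives (7.2). Subtract a multiple of $U'$ so that
$$\int(\kappa\,\mathsf r+c\rho^{-2}\mathsf n)N'\,dX=0. \tag{7.3}$$
The new pair $(n,u)$ is nonzero and still satisfies (7.2). For some $\mu\in\mathbb C$ it solves
$$\lambda n=-(2\rho r)'+\mu\eta',\qquad\lambda u=-\Big(\frac12Mn-\frac c\rho r\Big)'+\mu v'. \tag{7.4}$$
Add $c/2\rho^2$ times the first equation to the second, and put $\lambda=\kappa^3\Lambda$. The terms with $r'$ cancel, and we get
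$$\Lambda(\kappa\,\mathsf r+c\rho^{-2}\mathsf n)+\tfrac12(\mathsf M\mathsf n)'=c\rho^{-2}N'(\mu+2\kappa\,\mathsf r). \tag{7.5}$$
Pairing with $N'$ and using (7.3) gives
$$|\mu|\le C([\mathsf n]+\kappa\|\mathsf r\|). \tag{7.6}$$

Next multiply the equations (7.4) by $\varphi\bar u$ and $\varphi\bar n$, where $\varphi=A\tanh(x/A)$. Add them, integrate and take the real part, so that the $\lambda$ terms disappear. Integrate by parts, using (5.7) for the convolution, and let $A\to\infty$. Write $M=M_\infty+M_1$, where $M_\infty$ has symbol $\xi^2+2\widehat{W_\ell}-c^2$ and $M_1=-\partial_x\mathfrak a\,\partial_x+\mathfrak b$. The result is
$$\begin{aligned}0={}&\int(\rho-x\rho')|r|^2+\frac1{8\pi}\int(\xi M_\infty)'|\hat n|^2d\xi+\frac14\int(3\mathfrak a-x\mathfrak a')|n'|^2+(\mathfrak b-x\mathfrak b')|n|^2\\&+c\operatorname{Re}\int x\rho(\rho^{-2})'r\bar n+\operatorname{Re}\,\mu\int x(\eta'\bar u+v'\bar n).\end{aligned}$$
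By (H), $(\xi M_\infty)'\ge\kappa^2+3(1-m)\xi^2$. The coefficients $\eta,v,\mathfrak a,\mathfrak b$ are $\kappa^2$ times exponentially decaying functions of $X$. Rescaling and dividing by $\kappa$, we obtain for small $\kappa$
$$\|\mathsf r\|^2+\|\mathsf n\|_{H^1}^2\le C\big([\mathsf n]+|\mu|\big)\big([\mathsf n]+\kappa\|\mathsf r\|\big).$$
With (7.6), this gives $\|\mathsf r\|+\|\mathsf n\|_{H^1}+|\mu|\le C[\mathsf n]$.

Normalize $[\mathsf n]=1$ and pass to a weak limit $\mathsf n_\infty\ne0$. It is orthogonal to $N_\infty$ and $N_\infty'$, by (7.2) and (7.3). Testing (7.5) against a fixed function shows that $\Lambda$ stays bounded. In the limit,
$$c_\infty(\Lambda\mathsf n_\infty-\mu N_\infty')+\tfrac12(L\mathsf n_\infty)'=0 .$$
If $\Lambda\ne0$, (K2) gives $\Lambda\mathsf n_\infty=\mu N_\infty'$, so $\mathsf n_\infty=0$. If $\Lambda=0$, then $L\mathsf n_\infty$ is a multiple of $N_\infty$, and (K1) gives $\mathsf n_\infty=0$. This contradiction completes the proof. ∎

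## Appendix A. Proof of Lemma 3.1

Let $V$ be real and exponentially decaying. Let $U$ solve the linear equation $U''-icU'+VU=0$, with $(U,U')\to(1,0)$ at $-\infty$. Then $\eta=1-|U|^2$ and $K=|U'|^2$ satisfy
$$\operatorname{Im}(\bar UU')=-\frac c2\eta,\qquad K'=V\eta',\qquad\eta''+c^2\eta=2V(1-\eta)-2K. \tag{A.1}$$
For solitons these identities appear in [dLL1].

**The density.** We first solve the last two equations of (A.1) with $V=W_\ell*\eta$. Put $\eta=\kappa^2N(\kappa x)$ and $h=\ell\kappa$. The equations become
$$\mathsf p_{\ell,h}(D)N=\mathcal B_h(N):=2\int_{-\infty}^XN'\,W_h*N+2N\,W_h*N,$$
where
$$\mathsf p_{\ell,h}(k)=1+k^2\big(1-\ell^2\mathsf w(hk)\big),\qquad\mathsf w(s)=\frac{2(1-\widehat W(s))}{s^2}. \tag{A.2}$$
By (H), $\mathsf w\le m$ on $\mathbb R$. By (1.2), $\mathsf w$ and its derivatives are analytic and bounded in a strip. So for small $\nu_0$ and $\ell,|h|\le1$ we have
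$$|\mathsf p_{\ell,h}(k)|\ge C^{-1}(1+|k|^2)\qquad\text{on }|\operatorname{Im}k|\le\nu_0 .$$

Let $\mathcal H^j$ be the space of even $f$ with $\cosh(\nu_0X)f\in H^j$. For even $N$ the integrand in $\mathcal B_h$ is odd, so its primitive is even and decays at both ends. For $j\geq1$, the map $(h,N)\mapsto\mathcal B_h(N)$ is $C^1$ from $(-1,1)\times\mathcal H^j$ to $\mathcal H^{j-1}$. Also $\mathsf p^{-1}$ and $\partial_h\mathsf p^{-1}$ are $O((1+|k|)^{-1})$ in the strip. Hence $N-\mathsf p_{\ell,h}(D)^{-1}\mathcal B_h(N)$ is $C^1$ in $(h,N)$ with values in $\mathcal H^j$, continuously in $\ell$.

At $h=0$ the equation is $-\beta N''+N=3N^2$, which is solved by $N_{\ell,0}$. The kernel of $-\beta\partial_X^2+1-6N_{\ell,0}$ is spanned by the odd function $N_{\ell,0}'$. So the differential, which is the identity minus a compact operator, is invertible on $\mathcal H^j$. The implicit function theorem in $\mathcal H^1$ and compactness in $\ell$ give $N_{\ell,h}$ for $0\le h\le h_1$. Bootstrapping puts the solution in every $\mathcal H^j$, where the differential remains invertible. Thus $N_{\ell,h}$ is continuous in $(\ell,h)$ and $C^1$ in $h$ in all these spaces.

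**The soliton.** With this $\eta$ and $V=W_\ell*\eta$, define $U$ by the Volterra equation
$$U(x)=1-\int_{-\infty}^x\frac{e^{ic(x-s)}-1}{ic}V(s)U(s)\,ds ,$$
whose kernel is read as $x-s$ when $c=0$. The pairs $(1-|U|^2,|U'|^2)$ and $(\eta,\int_{-\infty}^xV\eta')$ solve the same linear system in (A.1), and both decay exponentially at $-\infty$. By uniqueness for Volterra equations they coincide. So $U$ solves (1.3), and $U'$ decays exponentially at both ends. Consequently
$$U'(x)=-\int_{-\infty}^xe^{ic(x-s)}VU\,ds=\int_x^\infty e^{ic(x-s)}VU\,ds .$$
The Volterra equation shows that $U$ is $C^1$ in $c$, and that $\partial_cU$ grows at most polynomially. Differentiating the last two formulas in $c$ gives (b). For $\ell=0$, the function (1.4) divided by its limit at $-\infty$ solves the same Volterra equation, which completes (c). ∎

## Appendix B. Proof of Lemma 3.4

Fix $R_0$ with $|U|\ge1/2$ on $|x|\ge R_0$. Let $\chi_0$ be a cutoff equal to $0$ on $|x|\le R_0$ and to $1$ on $|x|\ge R_0+1$. By (3.3), on $|x|\ge R_0$ we can write $\psi/U=\varrho e^{i\phi}$ with $|\phi(\pm R_0)|\le Cd$. From
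$$(\psi/U)'=\frac{\varepsilon'-\varepsilon U'/U}U,\qquad\varrho^2-1=-\frac n{|U|^2},$$
we get $\|\varrho-1\|_{H^1}+\|\phi'\|\le Cd$ on that set. Define
$$\vartheta=\chi_0\phi,\qquad w=e^{-i\vartheta}\psi-U,\qquad\zeta=w+i\vartheta U .$$
For $|x|\ge R_0+1$ we have $w=(\varrho-1)U$ and $\zeta=(\varrho-1+i\phi)U$. On $|x|\le R_0+1$ we have $\zeta-\varepsilon=O(d^2)$ in $H^1$. It follows that
$$\|w\|_{H^1}+\|\vartheta'\|\le Cd,\qquad d/C\le\|\zeta\|_Z\le Cd,\qquad|\zeta-\varepsilon|\le C(1+|x|)d^2. \tag{B.1}$$

Since $\psi=e^{i\vartheta}(U+w)$,
$$E(\psi)=\int|(U+w)'+i\vartheta'(U+w)|^2+\tfrac12\eta_{U+w}\,W_\ell*\eta_{U+w},$$
$$P(\psi)-P(U)=-2(iU',w)+(iw,w')-\int\eta_{U+w}\,\vartheta' .$$
Both are continuous polynomials in $(w,\vartheta')\in H^1\times L^2$.

For $w,\vartheta\in C_c^\infty$, the curve $\tau\mapsto e^{i\tau\vartheta}(U+\tau w)$ has tangent $\zeta$ at $U$, and $U$ is a critical point of $S_c$. So the linear part of $P$ is $-2(iU',\zeta)$, the linear part of $S_c$ vanishes, and the quadratic part of $S_c$ is $\mathbf q(\zeta)$. By density the same holds in general. Therefore
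$$P(\psi)-P(U)=-2(\zeta,\Gamma_3)+O(d^2),\qquad S_c(\psi)-S_c(U)=\mathbf q(\zeta)+O(d^3).$$
This gives the first two bounds. If $(\varepsilon,\Gamma_k)=0$, then $(\zeta,\Gamma_k)=O(d^2)$ by (B.1), and Lemma 3.3 gives the other two. ∎
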